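\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sums}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multiplication tables of bipartite graphs]{A short proof that bipartite graphs have large multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narayanan, Sahasrabudhe and Tomon showed that the induced subgraphs of a bipartite graph with $m$ edges have $\Omega(m/(\log m)^{12})$ different sizes. We give a short elementary proof of the stronger bound $\Omega(m/\log m)$. Combined with a theorem of Ford, the same argument shows that $K_{n,n}$ has, up to a constant factor, the fewest such sizes among bipartite graphs with $n^2$ edges.
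\end{abstract}

\maketitle

\section{Introduction}
The \emph{multiplication table} of a bipartite graph $G$ is the set
\[ \M(G)=\{e(G[U]) : U\subset V(G)\} \]
of edge counts of its induced subgraphs. It was introduced by Narayanan, Sahasrabudhe and Tomon~\cite{NST}, who made the following conjecture.

\begin{conjecture}\label{c:main}
Among bipartite graphs with $n^2$ edges, $|\M(G)|$ is minimised by $K_{n,n}$.
\end{conjecture}

The main theorem of~\cite{NST} is that $|\M(G)|=\Omega(m/(\log m)^{12})$ for every bipartite graph $G$ with $m$ edges. Its authors remark that they have no short proof even of the bound $m^{2/3}$, and we know of no later simplification or improvement. Here we give a short proof of the following stronger bound.

\begin{theorem}\label{t:main}
Every bipartite graph $G$ with $m\ge2$ edges satisfies
\[ |\M(G)|=\Omega\Bigl(\frac{m}{\log m}\Bigr). \]
\end{theorem}

The proof reduces the problem to complete bipartite graphs, by means of the following statement.

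\begin{theorem}\label{t:structure}
There is an absolute constant $C$ such that every bipartite graph $G$ with $m\ge1$ edges has a complete bipartite subgraph with at least $m-C|\M(G)|$ edges.
\end{theorem}

The only information about primes needed for these two theorems is Chebyshev's estimate, but deeper input gives more. The nonzero elements of $\M(K_{n,n})$ are the products $ij$ with $1\le i,j\le n$, and counting them is the multiplication table problem of Erd\H{o}s~\cite{Erdos}. Ford~\cite{Ford1,Ford2} proved that their number has order $n^2/((\log n)^{\delta}(\log\log n)^{3/2})$, where $\delta=1-(1+\log\log2)/\log2\approx0.086$. His work and Theorem~\ref{t:structure} together yield Conjecture~\ref{c:main} up to a constant factor.

\begin{corollary}\label{c:sharp}
Every bipartite graph $G$ with $m\ge3$ edges satisfies
\[ |\M(G)|=\Omega\Bigl(\frac{m}{(\log m)^{\delta}(\log\log m)^{3/2}}\Bigr). \]
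In particular, $|\M(G)|=\Omega(|\M(K_{n,n})|)$ when $m=n^2$.
\end{corollary}

Sizes of induced subgraphs have also been studied closely in Ramsey graphs. Kwan and Sudakov~\cite{KS} showed that such graphs have quadratically many sizes, and Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} proved the Erd\H{o}s--McKay conjecture. Bipartite analogues were obtained by Baksys and Chen~\cite{BC} and by Long and Ploscaru~\cite{LP}. These results assume that there is no large complete or empty subgraph. We make no such assumption, though we borrow from this area the standard device of looking at degrees into a random set of vertices.

Section~\ref{s:prelim} contains notation and two standard estimates, and Section~\ref{s:overview} outlines the argument. We prove an inequality for subset sums in Section~\ref{s:sums} and the results above in Section~\ref{s:proof}. Section~\ref{s:conc} records what remains open.

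\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $[a]\cdot[b]=\{ij: i\in[a],\,j\in[b]\}$. The set of sums of subsequences of a finite sequence $\mathbf a$, including the empty sum $0$, is denoted by $\Sums(\mathbf a)$. For nonnegative integers $a$ and $b$, put
\[ w(a,b)=\frac{\max\{a,b\}}{\gcd(a,b)}, \]
with the conventions $\gcd(a,0)=a$ and $w(0,0)=0$. A vertex $x$ has neighbourhood $\Gamma(x)$ and degree $d(x)$. Both $f\ll g$ and $g\gg f$ mean $f=O(g)$, and all implied constants are absolute.

\subsection{Number theoretic estimates}
Let $\Lambda(q)=\log p$ if $q>1$ is a power of a prime $p$, and $\Lambda(q)=0$ otherwise. We use the identity $\log s=\sum_{q\mid s}\Lambda(q)$ and Chebyshev's estimate~\cite[Theorem~414]{HW}, which states that
\begin{equation}\label{e:cheb}
z\ll\sum_{q\le z}\Lambda(q)\ll z\qquad\text{for all }z\ge2.
\end{equation}

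Our first lemma is a familiar weak bound for the multiplication table; compare~\cite[Lemma~2.4]{NST}.

\begin{lemma}\label{l:table}
If $a\ge1$ and $b\ge2$ are integers, then $|[a]\cdot[b]|\gg ab/\log(ab)$.
\end{lemma}

\begin{proof}
The map $(i,q)\mapsto(iq,q)$ is injective, so
\[ ab\ll\sum_{i\le a}\sum_{q\le b}\Lambda(q)\le\sum_{s\in[a]\cdot[b]}\ \sum_{q\mid s}\Lambda(q)\le|[a]\cdot[b]|\log(ab).\qedhere \]
\end{proof}

The second is also known. Cilleruelo, Fern\'andez and Fern\'andez~\cite[Lemma~2.1]{CFF} use a version of it to estimate the probability that the coordinates of a random walk are coprime.

\begin{lemma}\label{l:binomial}
If $\xi\sim\mathrm{Bin}(k,1/2)$ with $k\ge1$, then $\xi$ lies in any given residue class modulo $q$ with probability at most $1/q+1/\sqrt k$.
\end{lemma}

\begin{proof}
The function $f(j)=2^{-k}\binom kj$ is unimodal and at most $1/\sqrt k$. Hence each set $I_t=\{j:f(j)>t\}$ is an interval, and has at most $|I_t|/q+1$ elements in the given class. Integrate this bound over $0<t<1/\sqrt k$, noting that $\int|I_t|\,dt=\sum_j f(j)=1$.
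\end{proof}

\section{Overview of our approach}\label{s:overview}
Let $G$ have vertex classes $X$ and $Y$, with $n=|X|\ge|Y|$. As in~\cite{NST}, we start from the fact that, for any $R\subset Y$, all subset sums of the degrees $a_x=|\Gamma(x)\cap R|$, $x\in X$, belong to $\M(G)$. If half of these degrees equal $a$ and half equal $b$, where $0\le b\le a\le n$, then the number of subset sums is at least of order $n\,w(a,b)$.

In~\cite{NST}, repeated degrees are manufactured by a partitioning lemma and a contraction to a multigraph, and common divisors are then controlled by a case analysis. We need neither step. Lemma~\ref{l:sums} shows that, whatever the degrees are, the number of subset sums is at least of order $n$ times the \emph{average} of $w(a_x,a_{x'})$ over pairs of vertices. We may therefore choose $R$ at random and treat one pair at a time. By Lemma~\ref{l:pair}, the expectation of $w(a_x,a_{x'})$ has order $d(x)+d(x')$ unless $\Gamma(x)=\Gamma(x')$. Finally, vertices with the same neighbourhood give a complete bipartite subgraph.

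\section{A subset sum lemma}\label{s:sums}
The next lemma combines two known observations. The first is that a new term $a$ creates a new subset sum in every residue class modulo $a$ that is already occupied; see Conlon, Fox and Pham~\cite[Lemma~2.5]{CFP}. The second is the Cauchy--Davenport type argument for counting occupied classes that appears in~\cite[Lemma~2.1]{NST}.

\begin{lemma}\label{l:sums}
If $\mathbf a=(a_1,\dots,a_n)$ is a sequence of integers with $0\le a_i\le n$, then
\[ |\Sums(\mathbf a)|\ge\frac1{2n}\sum_{1\le j<i\le n}w(a_i,a_j). \]
\end{lemma}

\begin{proof}
Assume that $a_1\le\dots\le a_n$, and put $S_i=\Sums(a_1,\dots,a_i)$, with $S_0=\{0\}$. It is enough to prove that, for each $i\in[n]$,
\begin{equation}\label{e:step}
\sum_{j<i}w(a_i,a_j)\le2n\bigl(|S_i|-|S_{i-1}|\bigr).
\end{equation}
This is clear if $a_i=0$, so let $a=a_i>0$. Write $T_j$ for the image of $S_j$ in $\Z/a\Z$, and let $r=|T_{i-1}|$. Adding $a$ to the largest member of $S_{i-1}$ in each of the $r$ occupied classes gives $r$ elements of $S_i\setminus S_{i-1}$. So the right-hand side of~\eqref{e:step} is at least $2nr$.

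For $1\le j<i$, the number $w(a,a_j)=a/\gcd(a,a_j)$ is the order of $a_j$ in $\Z/a\Z$, and $T_j=T_{j-1}\cup(T_{j-1}+a_j)$. Fewer than $r$ of these indices $j$ have $T_j\ne T_{j-1}$, and for them we use $w(a,a_j)\le n$. For every other $j$, the set $T_{j-1}$ contains $0$ and is closed under adding $a_j$. It then contains the subgroup generated by $a_j$, so $w(a,a_j)\le r$. Thus the left-hand side of~\eqref{e:step} is at most $rn+nr$.
\end{proof}

\section{Proof of the main result}\label{s:proof}
We first show that two different neighbourhoods meet a random set in numbers whose greatest common divisor is often bounded.

\begin{lemma}\label{l:pair}
There is an absolute constant $c>0$ with the following property. If $A$ and $B$ are distinct nonempty subsets of a finite set $Y$, and $R$ is a uniformly random subset of $Y$, then
\[ \E\, w(|A\cap R|,|B\cap R|)\ge c\,(|A|+|B|). \]
\end{lemma}

\begin{proof}
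Put $a=|A\cap R|$, $b=|B\cap R|$ and $g=\gcd(a,b)$. The three random variables
\[ |(A\setminus B)\cap R|,\qquad |(B\setminus A)\cap R|,\qquad -|(A\cap B)\cap R| \]
are independent, and an integer $q\ge1$ divides $g$ exactly when all three are congruent modulo $q$. Label them $\xi_1,\xi_2,\xi_3$ so that $|\xi_i|\sim\mathrm{Bin}(k_i,1/2)$ with $k_1\ge k_2\ge k_3$. Then $4k_1\ge|A|+|B|$, and $k_2\ge1$ because $A$ and $B$ are distinct and nonempty. Conditioning on $\xi_3$ and applying Lemma~\ref{l:binomial} to $\xi_1$ and $\xi_2$, we get
\[ \Prob(q\mid g)\le\Bigl(\frac1q+\frac1{\sqrt{k_2}}\Bigr)^2\le\frac2{q^2}+\frac2{k_2}. \]

Let $D$ be the event that $\xi_2\ne\xi_3$. It is independent of $\xi_1$, and $\Prob(D)\ge1/2$ since $\xi_2$ takes no value with probability above $1/2$. On $D$, the number $g$ divides the nonzero integer $\xi_2-\xi_3$, so $1\le g\le2k_2$. Hence, by~\eqref{e:cheb},
\[ \E[\one_D\log g]\le\sum_{q\le2k_2}\Lambda(q)\,\Prob(q\mid g)\le2\sum_{q\ge1}\frac{\Lambda(q)}{q^2}+\frac2{k_2}\sum_{q\le2k_2}\Lambda(q)\le C_0 \]
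for an absolute constant $C_0$. Put $Q=e^{8C_0}$. By Markov's inequality, the event $F=D\cap\{g>Q\}$ has probability at most $1/8$.

On $D\setminus F$ we have $Q\,w(a,b)\ge\max\{a,b\}\ge|\xi_1|$. Therefore
\[ Q\,\E\,w(a,b)\ge\E\bigl[|\xi_1|\one_D\bigr]-k_1\Prob(F)\ge\frac{k_1}4-\frac{k_1}8\ge\frac{|A|+|B|}{32}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Discard any isolated vertices, and name the vertex classes $X$ and $Y$ so that $n=|X|\ge|Y|$. For $x\in X$, let $t(x)$ be the number of vertices of $X$ with neighbourhood $\Gamma(x)$. Together with $\Gamma(x)$, these vertices span a complete bipartite graph with $d(x)t(x)$ edges.

Let $R$ be a uniformly random subset of $Y$, and put $a_x=|\Gamma(x)\cap R|\le n$. For each $X'\subset X$, the set $X'\cup R$ induces $\sum_{x\in X'}a_x$ edges, so $\M(G)$ contains every subset sum of $(a_x)_{x\in X}$. Apply Lemma~\ref{l:sums} and take expectations, using Lemma~\ref{l:pair} for each unordered pair $\{x,x'\}\subset X$ with $\Gamma(x)\ne\Gamma(x')$. This gives
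\begin{align*}
|\M(G)|&\ge\frac c{2n}\sum_{\{x,x'\}:\,\Gamma(x)\ne\Gamma(x')}\bigl(d(x)+d(x')\bigr)\\
&=\frac c{2n}\sum_{x\in X}d(x)\bigl(n-t(x)\bigr)\ge\frac c2\Bigl(m-\max_{x\in X}d(x)t(x)\Bigr),
\end{align*}
which is the theorem with $C=2/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $m$ is large and that $|\M(G)|\le m/(2C)$. By Theorem~\ref{t:structure}, $G$ contains a copy of $K_{a,b}$ with $a\le b$ and $m/2\le ab\le m$. This copy is induced because $G$ is bipartite. Hence $[a]\cdot[b]\subset\M(G)$, and Lemma~\ref{l:table} completes the proof.
\end{proof}

For the corollary, we replace Lemma~\ref{l:table} by Ford's theorem~\cite{Ford1}, in the form stated in~\cite[(1.1)]{Ford2}: if $H(x,y,2y)$ is the number of positive integers up to $x$ with a divisor in $(y,2y]$, then, uniformly for $3\le y\le\sqrt x$,
\begin{equation}\label{e:ford}
H(x,y,2y)=\Theta\Bigl(\frac{x}{(\log y)^{\delta}(\log\log y)^{3/2}}\Bigr).
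\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
As above, we may assume that $m$ is large and that $[a]\cdot[b]\subset\M(G)$, where $a\le b$ and $m/2\le ab\le m$. If $a\le5$, then $|\M(G)|\ge b\ge m/10$. Otherwise, apply~\eqref{e:ford} with $x=ab/2$ and $y=a/2$. A positive integer up to $ab/2$ with a divisor in $(a/2,a]$ lies in $[a]\cdot[b]$, so the first assertion follows. The second follows by comparison with Ford's estimate for $|[n]\cdot[n]|$ quoted in the introduction.
\end{proof}

\section{Conclusion}\label{s:conc}
It was suggested in~\cite{NST} that a graph minimising $|\M(G)|$ for a given number of edges should contain a large part that is close to complete bipartite. Theorem~\ref{t:structure} confirms this when the number of edges is $n^2$: a minimiser has $|\M(G)|\le|\M(K_{n,n})|=o(n^2)$, so all but $o(n^2)$ of its edges lie in one complete bipartite subgraph.

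We have not proved the exact form of Conjecture~\ref{c:main}. It includes the following arithmetic question, on which our method says nothing.

\begin{problem}
Is $|[a]\cdot[b]|\ge|[n]\cdot[n]|$ whenever $ab=n^2$?
\end{problem}

We also leave open the question from~\cite{NST} of whether the minimum of $|\M(G)|$ over bipartite graphs with $m$ edges is $o(m)$ as $m$ runs through all positive integers. By Theorem~\ref{t:structure}, it suffices to consider complete bipartite graphs with $o(m)$ further edges attached.

\end{document}
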